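\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\G}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}{\Large\bf Left-symmetric Algebras on Almost Abelian Lie Algebras and Classification of 4-dimensional Simple Left-symmetric Algebras}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

Every 3-dimensional complex left-symmetric algebra has an abelian Lie ideal of codimension one. We study algebras with this property in arbitrary dimension. When the adjoint action on the ideal is diagonalizable, we construct all of them from graded commutative associative algebras. When it is also invertible, we solve the isomorphism problem, and for a generic action we obtain an explicit list in every dimension. For an arbitrary action, the simple algebras are described by Gorenstein algebras with a derivation. Finally, we classify all 4-dimensional complex simple left-symmetric algebras.

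\section{Introduction}

Left-symmetric algebras, also called pre-Lie algebras, are the algebraic form of left-invariant affine structures on Lie groups. They also occur in the study of homogeneous cones, Yang-Baxter equations and rooted trees (see [Bu3]). To give such an algebra on a Lie algebra is to give a bijective 1-cocycle ([Me], [Bai2]).

Their classification is known only in low dimensions. Bai ([Bai2]) classified the complex algebras of dimension 3 by running through representations and 1-cocycles. His list was corrected and completed in [ADS], and the real case was treated in [AEM]. In dimension 4 there are results for special classes, such as transitive algebras on nilpotent Lie algebras ([Ki]), nilpotent algebras ([AKKS]) and algebras on $gl(2)$ ([Bu1], [Bau]). Burde ([Bu2]) classified the simple algebras up to dimension 3, and in dimension 4 those which are transitive.

All the Lie algebras in [Bai2] have the form
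\begin{equation}\label{GD}
\G_D=V\oplus\C e,\qquad [V,V]=0,\qquad [e,v]=Dv\quad(v\in V),
\end{equation}
with $\dim V=2$. Lie algebras of the form \eqref{GD} are called almost abelian. In this paper $\dim V$ is arbitrary, and we prove the following.

(1) If $D$ is diagonalizable, then every left-symmetric algebra on $\G_D$ is given, up to an explicit twist, by one of two constructions from graded commutative associative algebras (Theorem 3.2). If $D$ is also invertible, then no twist is needed and we determine the isomorphisms (Theorem 3.3). For $\dim V=2$, these are the Lie algebras ${\cal D}_l$ of [Bai2].

(2) For $D$ in a dense Zariski open set, we list the algebras without repetition in every dimension (Theorem 3.4). For special $D$ the commutative data cannot be avoided: the classification for $D={\rm id}$ contains that of all symmetric bilinear maps (Proposition 3.5).

(3) For every $D$, we determine the simple algebras on $\G_D$ (Theorem 4.2).

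(4) We classify the 4-dimensional simple algebras with no hypothesis on the Lie algebra and no transitivity assumption. There are four one-parameter families and five further algebras (Theorem 4.3).

We do not list all 4-dimensional left-symmetric algebras. For non-diagonalizable $D$, our normal form misses finitely many values of one structural constant. There we only have the equations of Theorem 3.1, and an example shows that the normal form can fail.

We use 1-cocycles in the form of \'etale affine representations, as in [H], [Me], [Bau]. The passage from cyclic modules to commutative algebras is familiar from [HT], and the relation between Gorenstein algebras and homogeneous hypersurfaces from [FK]. Our first construction resembles the construction of Novikov algebras in [GD], and our twist is the classical projective change of a connection. Simple algebras built from a symmetric bilinear form were studied in [Bai1], [Bu2], [Mi] and [CC]. Thus we do not claim that each individual algebra below is new. The point is that the lists are complete.

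Section 2 contains three lemmas on bijective 1-cocycles. Section 3 treats the algebras on $\G_D$, and Section 4 the simple algebras. All vector spaces are complex and finite-dimensional.

\section{Left-symmetric algebras and bijective 1-cocycles}

\subsection{Preliminaries on left-symmetric algebras}

\hd{Definition 2.1}An algebra $(A,\cdot)$ is left-symmetric if $[L_x,L_y]=L_{[x,y]}$, where $L_xy=x\cdot y$ and $[x,y]=x\cdot y-y\cdot x$. The commutator defines a Lie algebra $\G$, and we say that $A$ is an algebra on $\G$. We call $A$ simple if $\dim A\geq2$ and its only ideals are $0$ and $A$.

\medskip
We use the following standard facts. A one-sided ideal of $A$ which is a Lie ideal is an ideal; in particular $\ker L$ is an ideal. A commutative left-symmetric algebra is associative. There is no left-symmetric algebra on $sl(2)$ ([H], [Me]). If $\G$ is solvable, then $\G'=[\G,\G]$ acts nilpotently in every representation.

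For an operator $E$ on $M$, write $E=E_s+E_n$ for the Jordan decomposition and $M_\mu$ for the generalized eigenspaces. The elements of $M_\mu$ are said to have degree $\mu$. If $\rho:V\to{\rm End}(M)$ is linear and $[E,\rho(v)]=\rho(Dv)$, then
\begin{equation}\label{jordan}
[E_s,\rho(v)]=\rho(D_sv),\qquad [E_n,\rho(v)]=\rho(D_nv),\qquad \rho(V_\mu)M_\nu\subset M_{\mu+\nu}.
\end{equation}

\subsection{Models of bijective 1-cocycles}

\hd{Definition 2.2}A model of $\G$ is a representation $(\rho,M)$ with $\dim M=\dim\G+1$, together with a nonzero linear function $\ep$ on $M$ such that $\rho(\G)M\subset\ker\ep$. A point $p\in M$ is regular if $\ep(p)=1$ and the 1-cocycle $x\mapsto\rho(x)p$ is a bijection from $\G$ to $\ker\ep$.

\medskip
A regular point defines a left-symmetric algebra $A_p$ on $\G$ by
\begin{equation}\label{prod}
\rho(x\cdot y)p=\rho(x)\rho(y)p.
\end{equation}
Every $A$ arises in this way from its standard model $M=\C{\bf 1}\oplus A$, where $\rho(x)(c{\bf 1}+a)=cx+x\cdot a$, $\ep(c{\bf 1}+a)=c$ and $p={\bf 1}$.

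\hd{Lemma 2.1}The algebras defined by regular points of two models are isomorphic if and only if there are a Lie algebra isomorphism $F$ and a linear isomorphism $g:M\to\tilde M$ with $\tilde\ep g=\ep$ and $g\rho(x)=\tilde\rho(Fx)g$. In particular, up to isomorphism $A_p$ does not depend on $p$.

\hd{Proof}Given an isomorphism $F:A_p\to\tilde A_{\tilde p}$, put $gp=\tilde p$ and $g\rho(y)p=\tilde\rho(Fy)\tilde p$. Conversely, a pair $(F,g)$ gives $A_p\cong\tilde A_{gp}$, so it remains to prove the last assertion. The pairs $(\exp{\rm ad}\,x,\exp\rho(x))$ are of the stated kind. The group generated by the $\exp\rho(x)$ has open orbits on the set of regular points. This set is Zariski open in $\ep^{-1}(1)$, hence connected, so it is a single orbit.\eop

\hd{Lemma 2.2}Let $p$ be regular. Let $R\subset{\rm End}(M)$ be a commutative algebra generated by $1$ and some operators with image in $\ker\ep$. Suppose that $Rp=M$ and $[\rho(\G),R]\subset R$. Then $A_p$ has a commutative associative product $\circ$ and derivations $\delta_x$ of $\circ$, linear in $x$, such that
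\begin{equation}\label{cyc}
x\cdot y=x\circ y+\delta_xy .
\end{equation}
If $\rho(x)$ commutes with $R$, then $\delta_x=0$. If the generators are nilpotent, then $\circ$ is nilpotent.

\hd{Proof}Since $R$ is commutative, $r\mapsto rp$ is a bijection $R\to M$. It maps the ideal $R_+$ generated by the given operators onto $\ker\ep$. Let $\hat x\in R_+$ be defined by $\hat xp=\rho(x)p$. Put $\widehat{x\circ y}=\hat x\hat y$ and $\widehat{\delta_xy}=[\rho(x),\hat y]$. Then $\rho(x)\rho(y)p=\hat y\hat xp+[\rho(x),\hat y]p$, which is \eqref{cyc}. The other assertions are immediate.\eop

\hd{Lemma 2.3}If $\chi:A\to\C$ is an algebra homomorphism, then the product
$$x\cdot y-\chi(x)y-\chi(y)x$$
defines a left-symmetric algebra $A^\chi$ on $\G$, called a twist of $A$. Moreover, $A$ is the twist of $A^\chi$ by $-\chi$.

\hd{Proof}In the standard model, replace $\rho$ by $\rho-\chi$ and $\ep$ by $c{\bf 1}+a\mapsto c+\chi(a)$. This is again a model, ${\bf 1}$ is regular, and \eqref{prod} gives the stated product. The value of $-\chi$ on this product is $\chi(x)\chi(y)$, which proves the last assertion.\eop

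\section{The classification of left-symmetric algebras on $\G_D$}

Let $\varphi$ be the linear function on $\G_D$ with $\varphi(V)=0$ and $\varphi(e)=1$. Replacing $e$ by an element of $e+V$ changes neither $D$ nor $\varphi$.

\subsection{The algebras of type I}

\hd{Definition 3.1}Let $\circ$ be a commutative associative product on the space $V\oplus\C e$, and let $\delta$ be a derivation of $\circ$ with $\delta|_V=D$. The corresponding algebra of type I is
\begin{equation}\label{I}
x\cdot y=x\circ y+\varphi(x)\delta y .
\end{equation}

Its commutator is the bracket of $\G_D$. It is left-symmetric, since $[L_x,L_y]$ is $\circ$-multiplication by $\varphi(x)\delta y-\varphi(y)\delta x=[x,y]\in V$.

\hd{Theorem 3.1}Let $A$ be a left-symmetric algebra on $\G_D$, with $D$ arbitrary.

(1) If $V$ is not a subalgebra, then $A$ is of type I and $V$ generates $(A,\circ)$.

(2) If $V$ is a subalgebra, then $V$ is an ideal of $A$ or of a twist of $A$. If $D$ is invertible, then it is an ideal of $A$.

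(3) The algebras in which $V$ is an ideal are obtained from a commutative associative product on $V$ by setting $v\cdot e=Tv$, $e\cdot v=(T+D)v$ and $e\cdot e=\lambda e+u$. Here $T\in{\rm End}(V)$, $\lambda\in\C$ and $u\in V$ are subject to
\begin{equation}\label{ric}
\begin{gathered}
Tv\cdot w=v\cdot Tw,\qquad (T+D)(v\cdot w)=Dv\cdot w+v\cdot(T+D)w,\\
([D,T]+T^2-\lambda T)v=u\cdot v .
\end{gathered}
\end{equation}

\hd{Proof}(1) We have $V+V\cdot V=A$, so Lemma 2.2 applies to the algebra generated by $\rho(V)$ in the standard model. It gives \eqref{I} with $\delta=\delta_e$, and $\delta v=e\cdot v-v\cdot e=Dv$.

(2) Write $v\cdot e=\psi(v)e+Tv$ with $Tv\in V$. Then $L_v$ acts on $A/V$ by $\psi(v)$. Since $L_{Dv}$ is nilpotent, $\psi D=0$. If $\psi=0$, which is the case for invertible $D$, then $V$ is an ideal. Suppose that $\psi\neq0$. Apply $\varphi$ to $[L_e,L_v]w=Dv\cdot w$ and to $[L_e,L_v]e=Dv\cdot e$. We get $\psi(v\cdot w)=\psi(v)\psi(w)$ and $\psi T=0$. So $K=\ker\psi$ is an ideal of $A$ containing $DV$. The algebra $A/K$ is commutative and associative, and $V/K$ is spanned by an idempotent. A homomorphism $A/K\to\C$ taking this idempotent to $1$ gives a homomorphism $\chi:A\to\C$ with $\chi|_V=\psi$. In $A^\chi$ we have $V\cdot A\subset V$, so $V$ is an ideal.

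(3) These are the identities $[L_v,L_w]=0$ and $[L_e,L_v]=L_{Dv}$, evaluated on $V$ and on $e$.\eop

\subsection{The algebras of type II}

We now solve \eqref{ric}. Given a decomposition $V=V^+\oplus V^-$, we write $v=v^++v^-$.

\hd{Definition 3.2}A datum consists of a number $\lambda\neq0$, a $D$-stable decomposition $V=V^+\oplus V^-$, a commutative associative product $\star$ on $V$, an operator $N$ preserving $V^+$ and $V^-$, and vectors $s^\pm\in V^\pm$, such that

(a) $V^+\star V^-=0$ and $\Delta(v\star w)=Dv\star w+v\star\Delta w$, where $\Delta w=Dw+\lambda w^-$;

(b) $[D,N]=\pm\lambda N$ on $V^\pm$, and $Nv\star w=v\star Nw$;

(c) $Ds^\pm=\pm\lambda s^\pm$ and $s^\pm\star V=0$.

\noindent By (b), $N$ is nilpotent. The corresponding algebra of type II is
\begin{equation}\label{II}
\begin{aligned}
v\cdot w&=(1+N)^{-1}\big(v\star(1+N)w\big),&\qquad v\cdot e&=\lambda(1+N)^{-1}(Nv^++v^-),\\
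e\cdot v&=v\cdot e+Dv,& e\cdot e&=\lambda e+\lambda(1+N)^{-1}(s^+-s^-).
\end{aligned}
\end{equation}

When $D$ is diagonalizable, the equations involving $D$ are only conditions on degrees:
\begin{equation}\label{deg}
V^\pm_\mu\star V^\pm_\nu\subset V^\pm_{\mu+\nu}\oplus V^\mp_{\mu+\nu\mp\lambda},\qquad NV^\pm_\mu\subset V^\pm_{\mu\pm\lambda},\qquad s^\pm\in V^\pm_{\pm\lambda}.
\end{equation}

To see that \eqref{II} is left-symmetric, let $M=\C q_0\oplus\C q_1\oplus\ol V$, where $\ol V$ is a copy of $V$. Let $\ep$ be the coefficient of $q_0$, and put
\begin{equation}\label{mod}
\begin{aligned}
\rho(v)q_0&=\ol{v^++Nv^-},&\quad\rho(v)q_1&=\ol{Nv^++v^-},&\quad\rho(v)\ol w&=\ol{v\star w},\\
\rho(e)q_0&=\ol{s^-},&\rho(e)q_1&=\lambda q_1+\ol{s^+},&\rho(e)\ol w&=\ol{\Delta w}.
\end{aligned}
\end{equation}
The operators $\rho(v)$ commute because $\star$ is commutative and associative, $V^+\star V^-=0$ and $Nv\star w=v\star Nw$. Given (c), the identity $[\rho(e),\rho(v)]=\rho(Dv)$ is equivalent on $\ol V$ to the second equation of (a), and on $q_0,q_1$ to the first equation of (b). The point $p=q_0+q_1$ is regular, since $\rho(v)p=\ol{(1+N)v}$ and $\lambda\neq0$. Finally, \eqref{prod} gives \eqref{II}.

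\hd{Theorem 3.2}Suppose that $V$ is an ideal of $A$, and let $\lambda=\varphi(e\cdot e)$.

(1) If $\lambda=0$ and $D$ is diagonalizable, then $A$ is isomorphic to an algebra of type I with $\delta e=0$.

(2) If $\lambda\neq0$, and either $D$ is diagonalizable or neither of $\pm\lambda$ is an eigenvalue of $D$, then $A$ is isomorphic to an algebra of type II.

Consequently, for diagonalizable $D$, every left-symmetric algebra on $\G_D$ is isomorphic to an algebra of type I with $\delta$ diagonalizable, to an algebra of type II, or to a twist of one of these.

\hd{Proof}Let $M$ be the standard model, and let $W$ denote $V$ as a submodule of $M$. Then $\rho(V)M\subset W$.

{\it Step 1: a regular point.} The commutative associative algebra $V$ is the direct sum of a nilpotent ideal $V_{\rm nil}$ and an ideal $B$ with a unit $i$ (possibly $B=0$). The Fitting decomposition of $\rho(i)$ is $M=M^0\oplus B$, where ${\bf 1}-i\in M^0$ and $M^0\cap W=V_{\rm nil}$. Both summands are submodules, because $({\rm ad}\,i)^2=0$. Hence $e\cdot i\in B$. Replacing $e$ by $e-e\cdot i$, we may assume that $e\cdot i=0$.

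Grade $M$ by $E=\rho(e)$, whose eigenvalues on $M/W$ are $0$ and $\lambda$. Since $i\in M_0$, the components of ${\bf 1}$ of degrees other than $0,\lambda$ lie in $M^0\cap W$. Removing them gives a point $p={\bf 1}-w\in M_0+M_\lambda$ with $w\in V_{\rm nil}$. The map $v\mapsto\rho(v)p=v-v\cdot w$ is a bijection onto $W$, and $Ep\equiv e$ modulo $W$. So $p$ is regular, and $A\cong A_p$ by Lemma 2.1.

{\it Step 2: proof of (1).} Here $Ep=E_np$, and $E_n$ commutes with $\rho(V)$ by \eqref{jordan}. Apply Lemma 2.2 to the algebra generated by $\rho(V)$ and $E_n$. We obtain an algebra of type I with $\hat e=E_n$, and hence $\delta e=0$.

{\it Step 3: the action of $V$ when $\lambda\neq0$.} Write $p=q_0+q_1$ with $q_0\in M_0$ and $q_1\in M_\lambda$. These vectors form a basis of $M/W$, and $\ep(q_1)=0$. Define $a,b:V\to W$ by $av=\rho(v)q_0$ and $bv=\rho(v)q_1$. They have degrees $0$ and $\lambda$, and $a+b$ is bijective. Since
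$$\exp(\sigma E_s)(a+b)\exp(-\sigma D_s)=a+\exp(\sigma\lambda)\,b,$$
the map $a+tb$ is bijective for every $t\neq0$. Therefore $\theta=(a+b)^{-1}b$ has no eigenvalues other than $0$ and $1$. Let $V^+$ and $V^-$ be its generalized eigenspaces for $0$ and $1$. They are graded subspaces, by induction from
$$\ker\theta^{k+1}=b^{-1}(a\ker\theta^k),\qquad \ker(1-\theta)^{k+1}=a^{-1}(b\ker(1-\theta)^k).$$
Put $N=\theta(1-\theta)^{-1}$ on $V^+$ and $N=(1-\theta)\theta^{-1}$ on $V^-$. Then $N$ is nilpotent, $b=aN$ on $V^+$, and $a=bN$ on $V^-$. The map $v\mapsto\ol v=av^++bv^-$ is a bijection $V\to W$. It sends $V^+_\mu$ into $M_\mu$ and $V^-_\mu$ into $M_{\mu+\lambda}$. In particular $NV^\pm_\mu\subset V^\pm_{\mu\pm\lambda}$. Defining $\star$ by $\ol{v\star w}=\rho(v)\ol w$, we obtain the first line of \eqref{mod}.

For $v\in V^+$ and $w\in V^-$ we have
$$\rho(v)\rho(w)q_0=\rho(v)\rho(Nw)q_1=\rho(Nw)\rho(Nv)q_0 .$$
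Iteration shows that this vector is zero. Hence also $\rho(v)\rho(w)q_1=\rho(w)\rho(Nv)q_0=0$. Thus $w\star v=v\star w=0$. Now take $v,w$ in the same $V^\pm$ and apply $[\rho(v),\rho(w)]=0$ to $q_0$ and $q_1$. This gives $v\star w=w\star v$ and $v\star Nw=w\star Nv$. The multiplication operators of $\star$ commute, so $\star$ is associative.

{\it Step 4: the action of $e$.} The operator $E_n$ vanishes on $M/W$ and preserves degrees. Hence $E_nq_0=\ol{r_0}$ and $E_nq_1=\ol{r_1}$, with $r_0\in V_0^+\oplus V^-_{-\lambda}$ and $r_1\in V^+_\lambda\oplus V_0^-$. Let $v_0=r_0^++r_1^-$ and replace $e$ by $e-v_0$. Then $\rho(e)=E_s+K$, where $K=E_n-\rho(v_0)$ satisfies
$$Kq_0=\ol{s^-},\qquad Kq_1=\ol{s^+},\qquad s^\pm\in V^\pm_{\pm\lambda},\qquad [K,\rho(v)]=\rho(D_nv).$$

Suppose that $D_n=0$. For $v\in V^+$ we get $K\ol v=\rho(v)Kq_0=\ol{v\star s^-}=0$, and likewise for $v\in V^-$. So $KW=0$. It follows that $\rho(v)Kq_j=K\rho(v)q_j=0$ for all $v$, that is, $s^\pm\star V=0$.

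Suppose instead that $\pm\lambda$ are not eigenvalues of $D$. Then $s^\pm=0$, so $Ka=aD_n$ and $Kb=bD_n$. Hence $D_n$ commutes with $\theta$, it preserves $V^\pm$, and $K\ol v=\ol{D_nv}$.

In both cases we obtain (c) and the second line of \eqref{mod}. The remaining conditions in (a) and (b) hold because $\rho$ is a representation. This proves (2).

The final assertion follows from Theorem 3.1 and Lemma 2.3, since a derivation which is diagonalizable on a generating subspace is diagonalizable.\eop

\hd{Remark 1}The family on ${\cal N}=\G_{{\rm diag}(0,1)}$ which was added to Bai's list in [ADS] is of type II. It has $\lambda=-1$, $V^+=\C e_1$, $V^-=\C e_2$, $e_1\star e_1=e_1+e_2$, $N=0$ and $s^-=\mu e_2$.

\hd{Remark 2}Theorem 3.2 does not hold for all $D$. Give $V=\C[t]/(t^3)$ the zero product, and take $T=t$, $D=1-t^2\frac{d}{dt}$, $\lambda=0$ and $u=0$. Then \eqref{ric} holds. The resulting algebra is not of type II, since $\lambda=0$. It is not of type I, since that would give $T^2=\varphi(e\circ e)T$. It has no nonzero homomorphism to $\C$, so it is not a nontrivial twist of any algebra.

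\subsection{The isomorphisms}

In this subsection $D$ is diagonalizable and invertible. Call an algebra of type I {\it reduced} if $\circ$ is nilpotent, $\delta e=\lambda e$ for some $\lambda$, and either $V$ generates $(A,\circ)$ or $\lambda=0$. We define two operations on data.

A {\it rescaling} is given by $c\in\C^*$ and $F\in GL(V)$ with $DF=cFD$. It transports $V^\pm$, $\star$ and $N$ by $F$, and replaces $\lambda,s^\pm$ by $c\lambda,cFs^\pm$.

A {\it change of frame} replaces $q_0,q_1$ in \eqref{mod} by $q_0+\ol{t^-},\,q_1+\ol{t^+}$, where $t^\pm\in V^\pm_{\pm\lambda}$. The new datum is then read off by Steps 3 and 4, in which $v_0=0$. This is possible because $V=\G_D'$ acts nilpotently, so every point of $p+\ol V$ is regular. A change of frame leaves the datum unchanged if $\star=0$, or if $\pm\lambda$ are not eigenvalues of $D$.

\hd{Theorem 3.3}Every left-symmetric algebra on $\G_D$ is isomorphic to a reduced algebra of type I or to an algebra of type II, and not to both.

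(1) Two reduced algebras of type I are isomorphic if and only if there are an isomorphism $F$ of the commutative algebras and $c\in\C^*$ with $\tilde\delta F=cF\delta$ and $\varphi F=c^{-1}\varphi$.

(2) Two algebras of type II are isomorphic if and only if their data differ by a change of frame followed by a rescaling.

\hd{Proof}Existence follows from Theorems 3.1 and 3.2; the generators used in Lemma 2.2 are now nilpotent. In type II the subspace $V=\G_D'$ is an ideal and $A/V$ has nonzero product. In a reduced algebra of type I, either $V$ is not a subalgebra, or $e$ spans the part of degree $0$ and $e\cdot e=e\circ e=0$. So the two types are disjoint.

(1) The condition is clearly sufficient. For necessity it is enough to show that $\cdot$ determines $\circ$, because then it determines $\varphi\otimes\delta$. We have $v\circ y=v\cdot y$ for $v\in V$, which suffices when $V$ generates. Otherwise $e\circ e=0$, and it is enough to recover the line $\C e$. If $c\neq0$ and $(ce+v)\cdot(ce+v)=0$, then $cDv=-2c\,e\circ v-v\circ v$. So if $v$ lies in the $k$-th power of $(A,\circ)$, then $Dv$, and hence $v$, lies in the next power. Thus $v=0$, as required.

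(2) Sufficiency follows from Lemma 2.1. Conversely, let $(F,g)$ be as in that lemma. Since $D$ is invertible, composing with a suitable pair $(\exp{\rm ad}\,v,\exp\tilde\rho(v))$ gives $Fe=c^{-1}e$. Then $\tilde Eg=cgE$. Also $g$ preserves $\ol V=\rho(V)M$. Hence $\tilde\lambda=c\lambda$ and
$$g^{-1}\tilde q_0\in q_0+(\ol V\cap M_0),\qquad g^{-1}\tilde q_1\in\kappa q_1+(\ol V\cap M_\lambda),\qquad\kappa\neq0 .$$
Composing with a pair $(\exp\sigma\,{\rm ad}\,e,\exp\sigma E_s)$ makes $\kappa=1$. Now $g^{-1}\tilde q_0,g^{-1}\tilde q_1$ define a change of frame, and $(F,c)$ rescales the resulting datum to the second one.\eop

\subsection{The left-symmetric algebras on a generic $\G_D$}

Let $v_1,\dots,v_m$ be a basis of $V$ with $Dv_i=\mu_iv_i$. Assume that
\begin{equation}\label{gen}
\sum\mu_i\neq0,\qquad \sum k_i\mu_i\neq0\quad\text{for all integers $k_i$ with }0<\sum|k_i|\leq6 .
\end{equation}
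For $J\subset\{1,\dots,m\}$, put $\sigma_i=-1$ if $i\in J$ and $\sigma_i=1$ otherwise. Let $A(J,\lambda)$ be the algebra with
$$v_i\cdot v_j=0,\qquad v_i\cdot e=\tfrac12(1-\sigma_i)\lambda v_i,\qquad e\cdot v_i=v_i\cdot e+\mu_iv_i,\qquad e\cdot e=\lambda e .$$

\hd{Theorem 3.4}Under \eqref{gen}, every left-symmetric algebra on $\G_D$ is isomorphic to exactly one of the following. In (ii)--(v), the products not mentioned are those of $A(J,\lambda)$.

(i) $A(J,\lambda)$ with $\lambda\neq0$, and $A(\emptyset,0)$.

(ii) $e\cdot e=\lambda e+v_i$, where $\lambda=\sigma_i\mu_i$.

(iii) $v_j$ is added to both $v_i\cdot e$ and $e\cdot v_i$, where $i\neq j$, $\sigma_i=\sigma_j$ and $\lambda=\sigma_i(\mu_j-\mu_i)$.

(iv) $v_i\cdot v_j=v_j\cdot v_i=v_k$, where $i\leq j$, $\sigma_i=\sigma_j=-\sigma_k$ and $\lambda=\sigma_i(\mu_i+\mu_j-\mu_k)$.

(v) $v_i\cdot v_j=v_j\cdot v_i=e$, where $i\leq j$, $J=\emptyset$ and $\lambda=\mu_i+\mu_j$.

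\noindent Thus, besides the $2^m$ families and the algebra in (i), the number of algebras is
$$2^mm^2+2^{m-3}m(m-1)(m-2)+\tfrac12m(m+1).$$

\hd{Proof}Consider a reduced algebra of type I. By degrees, each $v_i\circ v_j$ is a multiple of $e$. If one of them is nonzero, then $\lambda=\mu_i+\mu_j$ determines $\{i,j\}$, and all other $\circ$-products vanish by \eqref{gen}. This gives (v). Otherwise $\lambda=0$ and $e\circ v_i\in\C v_i$, so nilpotence gives $A(\emptyset,0)$.

In type II, $V^-$ is spanned by the $v_i$ with $i$ in some set $J$. By \eqref{deg}, a nonzero coefficient of $s^\pm$, $N$ or $\star$ forces $\lambda$ to have the form in (ii), (iii) or (iv), respectively. For fixed $J$, these expressions are distinct integer combinations of the $\mu_i$, of lengths $1$, $2$ and $3$. By \eqref{gen} their values are distinct and nonzero. So at most one coefficient is nonzero, and it can be normalized by scaling a basis vector. Conversely, each such choice is a datum.

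In Theorem 3.3 we must have $c=1$, since ${\rm tr}\,D\neq0$. So $F$ preserves each line $\C v_i$. Changes of frame are trivial, since $\star=0$ whenever $\lambda$ or $-\lambda$ is an eigenvalue. Hence there are no repetitions. The numbers of algebras in (ii), (iii) and (iv) are $2^mm$, $2^{m-1}m(m-1)$ and $2^{m-1}m(m-1)+2^{m-3}m(m-1)(m-2)$.\eop

\hd{Remark 3}For $m=2$ the formula gives $19$. This agrees with the four families and nineteen further algebras on a generic ${\cal D}_l$ in [Bai2] and [ADS]. In dimension 4 we get eight families and $84$ further algebras.

\subsection{The left-symmetric algebras on $\G_{\rm id}$}

\hd{Proposition 3.5}The left-symmetric algebras on $\G_{\rm id}$ are the following, where omitted products are zero.

(i) $v\cdot w=\langle v,w\rangle e$, $e\cdot v=v$, $e\cdot e=2e$, for a nonzero symmetric bilinear form.

(ii) $v\cdot e=Tv$, $e\cdot v=v+Tv$, where $T^2=0$.

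(iii) $v\cdot w=v\star w$, $v\cdot e=\lambda v^-$, $e\cdot v=v+\lambda v^-$, $e\cdot e=\lambda e+s$, where $\lambda\neq0$. If $\lambda\neq\pm1$, then $\star=0$ and $s=0$. If $\lambda=\pm1$, then $\star$ is any symmetric bilinear map $V^\pm\times V^\pm\to V^\mp$, extended by zero, and $s\in V^\pm$ satisfies $s\star V=0$.

\noindent The complete invariants are the rank in (i) and (ii), and $\lambda$ together with the $GL(V)$-orbit of $(V^+,V^-,\star,s)$ in (iii).

\hd{Proof}Since $V=V_1$, Theorem 3.3 and \eqref{deg} give the list, with $N=0$ and $c=1$. It remains to check the invariants when $\lambda=\pm1$. The subspace $V^\mp$ equals $V\cdot A$ for $\lambda=1$ and $A\cdot V$ for $\lambda=-1$. The product of $A$ induces $\star$ as a map $V/V^\mp\times V/V^\mp\to V^\mp$. Finally $s\equiv e'\cdot e'-\lambda e'$ modulo $V^\mp$ for every $e'\in e+V$.\eop

Take $\lambda=1$, $s=0$ and $\dim V^+=k=\lfloor2m/3\rfloor$. We see that this single Lie algebra of dimension $m+1$ carries left-symmetric algebras depending on at least $\binom{k+1}{2}(m-k)-m^2=\frac2{27}m^3-O(m^2)$ parameters.

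\section{The classification of simple left-symmetric algebras}

\subsection{The simple left-symmetric algebras on $\G_D$}

\hd{Lemma 4.1}Let $A$ be simple with $\G$ solvable, and let $M$ be its standard model. Then $L$ is faithful and $\rho(\G')M=\ker\ep$. Every vector outside $\ker\ep$ generates $M$ as a $\G'$-module.

\hd{Proof}A commutative associative algebra of dimension at least $2$ is not simple. Hence $\G'\neq0$ and $\ker L=0$. The subspace $\rho(\G')M$ is a left ideal containing $\G'$, so it is a nonzero ideal and equals $A$. The last assertion follows because $\G'$ acts nilpotently.\eop

In particular, if $\G'$ is abelian, then Lemma 2.2 applies to the algebra generated by $\rho(\G')$. So $A$ has the form \eqref{cyc}, where $(A,\circ)$ is nilpotent and generated by $\G'$. Both $\circ$ and $\delta_x$ are determined by $A$, and $\delta_x=0$ whenever $[x,\G']=0$.

\hd{Theorem 4.2}Let $D$ be arbitrary and $V\neq0$. A left-symmetric algebra on $\G_D$ is simple if and only if it is of type I, with

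(a) $(A,\circ)$ nilpotent;

(b) the annihilator $Z$ of $(A,\circ)$ a line not contained in $V$;

(c) $\delta$ bijective on $A/A\circ A$.

\noindent Two such algebras are isomorphic if and only if there are an isomorphism $F$ of the commutative algebras and $c\in\C^*$ with $\tilde\delta F=cF\delta$ and $\tilde\varphi F=c^{-1}\varphi$.

\hd{Proof}Let $A$ be simple. By the preceding remark, it is of type I and (a) holds. The subspace $Z\cap V$ is $\delta$-stable, so it is a proper ideal of $A$ and must vanish. As $Z\neq0$, this gives (b). The subspace $A\circ A+\delta A$ contains $A\cdot A$, so it equals $A$. This gives (c).

Conversely, assume (a)--(c). Every nonzero $\circ$-ideal contains $Z$. In particular $Z\subset A\circ A$, so $V$ generates $(A,\circ)$. A nonzero ideal $I$ of $A$ is stable under $\circ$-multiplication by $V$, so it is a $\circ$-ideal. It therefore contains the element $z\in Z$ with $\varphi(z)=1$, and hence $z\cdot A=\delta A$. By (c), $I+A\circ A=A$, and by (a), $I=A$.

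Since $V$ generates, $\circ$ is the product attached to $A$ before the theorem. So $A$ determines $\circ$ and $\varphi\otimes\delta$, which gives the last assertion.\eop

\hd{Remark 4}Conditions (a) and (b) make $\C\oplus(A,\circ)$ a local Gorenstein algebra. For example, let $V=U\oplus U^*$, and let $U,U^*,e$ have degrees $1,2,3$. For a symmetric trilinear form $f$ on $U$, put $u\circ u'=f(u,u',\cdot)$ and $u\circ\xi=\xi(u)e$. We get simple algebras on one fixed Lie algebra, and two of them are isomorphic exactly when the cubic forms are linearly equivalent.

\subsection{The 4-dimensional simple left-symmetric algebras}

\hd{Theorem 4.3}The 4-dimensional complex simple left-symmetric algebras are the following.

(1) On $gl(2)$, the algebras $X\cdot Y=XY+\frac12{\rm tr}(X)(YK-KY)$ of $2\times2$ matrices, where
$$\text{(G-1)}_a:\ K={\rm diag}(a,-a),\ a\in\C;\qquad\quad\text{(G-2)}:\ K\neq0\text{ nilpotent};$$
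and the algebra (G-3) defined by the model $\C\oplus S^3\C^2$.

(2) On solvable Lie algebras, the algebras with basis $x,y,z,e$ and products
$$x\cdot z=z\cdot x=e,\qquad e\cdot e=\gamma e,\qquad e\cdot v=Dv\quad(v=x,y,z),$$
whose remaining nonzero products are given in the table.
$$\begin{array}{l|l|c|l}
&D&\gamma&\text{remaining products}\\ \hline
\text{(S-1)}_a,\ a\neq\pm1&{\rm diag}(1-a,1,1+a)&2&y\cdot y=e\\
\text{(S-2)}&x\mapsto x+y,\ y\mapsto y-z,\ z\mapsto z&2&y\cdot y=e\\
\text{(S-3)}&{\rm diag}(2,3,4)&6&x\cdot x=z,\ y\cdot y=e\\
\text{(S-4)}_{(a:b)},\ (a:b)\in{\bf P}^1&{\rm diag}(1,2,3)&4&x\cdot x=y,\ y\cdot y=(2b-a)e,\\
&&&x\cdot y=az,\ y\cdot x=bz\\
\text{(S-5)}_\beta,\ \beta\neq0&{\rm diag}(1,\beta,1+\beta)&2+\beta&x\cdot y=2z,\ y\cdot x=z\\
\text{(S-6)}&{\rm diag}(1,2,3)&4&x\cdot y=2z,\ y\cdot x=z,\ y\cdot y=e
\end{array}$$
The only isomorphisms are $\text{(G-1)}_a\cong\text{(G-1)}_{-a}$ and $\text{(S-1)}_a\cong\text{(S-1)}_{-a}$.

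\medskip
The algebra (S-4) depends only on the ratio $(a:b)$, since the basis $tx,t^2y,t^{-1}z,e$ multiplies $a$ and $b$ by $t^4$. Right multiplication by $e$ has trace $\gamma$, and $\gamma=0$ only for $\text{(S-5)}_{-2}$. This is the transitive algebra of [Bu2].

A 4-dimensional Lie algebra is either $gl(2)$ or solvable. In the solvable case $\G'$ is nilpotent of dimension at most 3, so it is abelian or the Heisenberg algebra $\cH$. We prove the theorem in these three cases.

\subsection{The simple left-symmetric algebras on $gl(2)$}

This case is known ([Bu1], [Bau]), and we include the short argument. All algebras on $gl(2)$ are simple, since a proper nonzero ideal would give a left-symmetric subalgebra or quotient on $sl(2)$.

As an $sl(2)$-module, $M=\C p_0\oplus\ker\ep$ with $p_0$ invariant. The module $\ker\ep$ has a 3-dimensional orbit, so it is $S^3\C^2$ or $\C^2\oplus\C^2$. In particular the center kills $p_0$. In the first case the center acts on $S^3\C^2$ by a nonzero character, and cubics with distinct roots give regular points. This is (G-3).

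In the second case, $sl(2)$ acts on $2\times2$ matrices from the left, and a generator of the center acts from the right by a matrix $B$. A regular point exists exactly when ${\rm tr}\,B\neq0$. Scale the generator so that $B=1+K$ with ${\rm tr}\,K=0$. The identity matrix then gives the product in (1). The automorphisms of $sl(2)$ are inner, so by Lemma 2.1 the conjugacy class of $K$ is a complete invariant.

\subsection{The simple left-symmetric algebras with $\G'$ abelian}

Write $A$ in the form \eqref{cyc} as in Section 4.1, and let ${\cal T}=\{\delta_x:x\in A\}\neq0$. We denote the product $\circ$ by juxtaposition.

{\it We claim that $\dim{\cal T}=1$.} The derivation $\delta_x$ is determined by its restriction ${\rm ad}\,x|_{\G'}$, and it vanishes for $x\in\G'$. So if the claim fails, then $\dim\G'=\dim{\cal T}=2$. The restrictions commute, hence they span $\C1+\C X$, where in some basis $x,y$ of $\G'$ either $Xx=0$, $Xy=y$, or $Xx=y$, $Xy=0$. The derivation extending $1$ grades $(A,\circ)$. Thus $A=\G'\oplus AA$ and $\dim AA=2$.

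Let $I=\C y\oplus(I\cap AA)$ be the $\circ$-ideal generated by $y$. It is ${\cal T}$-stable. For $a\in I\cap AA$ we have $[a,x^2]\in\G'\cap AA=0$, so $\delta_ax^2=\delta_{x^2}a\in I$. If $\delta_ax\equiv\alpha x$ modulo $y$, this says that $2\alpha x^2\in I$. Hence, if $x^2\notin I$, then $\delta_aA\subset I$ for all $a\in I$, and $I$ is a proper nonzero ideal of $A$. We conclude that $x^2\in I$, and by degrees $x^2\in\C xy+\C y^2$.

If $X$ is diagonal, comparing its eigenvalues gives $x^2=0$, and by symmetry $y^2=0$. If $X$ is nilpotent, applying it twice and then once to this relation gives $y^2=xy=x^2=0$. Both conclusions contradict $\dim AA=2$. This proves the claim.

Now $V=\{x:\delta_x=0\}$ is an abelian Lie ideal of codimension one, so Theorem 4.2 applies. Choose $e\in Z$, and let $\delta e=\gamma e$. For $v,w\in V$ write $vw=v*w+\langle v,w\rangle e$ with $v*w\in V$. The form is nondegenerate, since its radical is a $\circ$-ideal not containing $Z$. Moreover $\langle u*v,w\rangle=\varphi(uvw)$ is totally symmetric, and $\langle Dv,w\rangle+\langle v,Dw\rangle=\gamma\langle v,w\rangle$. There are three cases, distinguished by $\dim AA$.

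{\it Case $V*V=0$.} Here $D$ is invertible and $D-\gamma/2\in so(3)$. So $\gamma/2$ is an eigenvalue of $D$, and we can normalize $\gamma=2$. An element of $so(3)$ is either semisimple with eigenvalues $-a,0,a$, which determine its conjugacy class, or lies in the unique nonzero nilpotent class. This gives $\text{(S-1)}_a$, with $a$ determined up to sign, and (S-2).

{\it Case $V*V=\C z$.} The annihilator of $*$ is the plane $z^\perp$, which contains $z$. Let $D$ act on $V/z^\perp$ by $\alpha$. Then $\alpha\neq0$ by (c), and $Dz=2\alpha z$. The form gives $\gamma=3\alpha$, and shows that $D$ acts on $z^\perp/\C z$ by $3\alpha/2$. Normalize $\alpha=2$. For eigenvectors $x,y,z$ of degrees $2,3,4$, the products $x^2,xz,y^2$ are nonzero and all others vanish by degrees. Scaling gives (S-3).

{\it Case $\dim V*V=2$.} Then $(A,\circ)$ has a basis $x,x^2,x^3,x^4$, and $\delta$ has the distinct eigenvalues $\alpha,2\alpha,3\alpha,4\alpha$. Choose $x$ to be an eigenvector and normalize $\alpha=1$, $x^4=e$. This gives $\text{(S-4)}_{(1:1)}$.

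All these algebras are simple by Theorem 4.2.

\subsection{The simple left-symmetric algebras with $\G'=\cH$}

Write $\G=\cH\oplus\C e$ and $D={\rm ad}\,e|_{\cH}$, and let $\C z$ be the center of $\cH$. The eigenvalues $\alpha,\beta$ of $D$ on $\cH/\C z$ are nonzero, since $\G'=\cH$. As $Dz=(\alpha+\beta)z$, the line $\C z$ has a $D$-stable complement $P$. We omit $\rho$ from the notation and grade $M$ by $E=\rho(e)$. Choose $p_0\in M_0$ with $\ep(p_0)=1$, and put $u=zp_0$. By Lemma 4.1, $p_0$ generates $M$ over $\cH$, and $z\cH M\neq0$. So $u$ generates $zM$, and $\dim zM\geq2$.

{\it Step 1: $\dim zM=2$.} Otherwise $\dim M/zM\leq2$. Then $P$ has a basis $x,y$ with $[x,y]=z$, $yM\subset zM$ and $x^2M\subset zM$. Consequently
$$yu=zyp_0\in z^2M,\qquad -2xu=yx^2p_0-x^2yp_0\in z^2M .$$
So $zM=\C u+z^2M$, and hence $zM=\C[z]u$. Since $x$ and $y$ commute with $z$, they act on $zM$ as polynomials in $z$. Thus $z=[x,y]$ acts on $zM$ by zero and $zM=\C u$, a contradiction.

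{\it Step 2: the action of $\cH$.} The action on the plane $zM$ is nilpotent and nonzero. So $z$ acts on it by zero, and the kernel in $P$ is a $D$-stable line $\C y$. Choose $x\in P$ with $[x,y]=z$. We may assume that $Dy=\beta y$ and $Dx=\alpha x+\kappa y$, with $\kappa=0$ if $\alpha\neq\beta$. Put $X=xp_0$, $Y=yp_0$ and $w=xu$. Then $zM=\C u+\C w$, and
\begin{equation}\label{H1}
zX=xu=w,\qquad zY=yu=zu=0,\qquad \cH w=0 .
\end{equation}

Suppose that $hp_0\in zM$ with $0\neq h\in P$. Then $hu\in z^2M=0$, so $h\in\C y$ and $yM\subset zM$. The Lie ideal $\C y+\C z$ therefore maps a regular point onto the submodule $zM$. So it is an ideal of $A$, which is impossible. Hence $p_0,X,Y,u,w$ is a basis of $M$. Its degrees are $0,\alpha,\beta,\alpha+\beta$ and $\gamma=2\alpha+\beta$.

We have $zP^2p_0=P^2u=0$, so $P^2p_0$ lies in the span of $Y,u,w$. Comparing degrees and using $xY-yX=u$, we get
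\begin{equation}\label{H2}
xX=rY+a_1u,\qquad xY=cu,\qquad yX=(c-1)u,\qquad yY=a_2u+dw .
\end{equation}
Here $r=d=0$ unless $\beta=2\alpha$, and $a_1=a_2=0$ unless $\alpha=\beta$. The relation $[x,y]=z$, applied to $Y$ and $X$, gives
\begin{equation}\label{H3}
a_2=0,\qquad rd=c-2 .
\end{equation}
If $\alpha=\beta$, then $c=2$, and replacing $x$ by $x-a_1y/3$ makes $a_1=0$. So we may always assume that $a_1=0$.

{\it Step 3: the action of $e$.} By degrees, $E_np_0\in\C u+\C w$. If $\alpha=\beta$, then $E_np_0=0$ and $E_nX=\kappa Y$. Hence $0=E_n(xX)=\kappa(yX+xY)=3\kappa u$. Thus $\kappa=0$ in all cases, and $E_n$ commutes with $\cH$.

A multiple of $u$ can occur in $E_np_0$ only if $\alpha+\beta=0$. We remove it by adding a multiple of $z$ to $e$, which changes neither $D$ nor the grading. So $E_np_0=qw$, with $q=0$ unless $\gamma=0$. It follows that $E_n$ vanishes on $\cH M=\ker\ep$.

{\it Step 4: the products.} Exponentials of multiples of $x$, $y$ and $z$, applied in this order, move any point of $\ep^{-1}(1)$ into $p_0+\C w$. So there is a regular point $p\in p_0+\C w$. At this point $xp=X$, $yp=Y$, $zp=u$ and $Ep=\tau w$, with $\tau\neq0$. By \eqref{prod}, the nonzero products are among
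$$x\cdot x=ry,\quad x\cdot y=cz,\quad y\cdot x=(c-1)z,\quad x\cdot z=z\cdot x=\tau^{-1}e,\quad y\cdot y=d\tau^{-1}e,$$
together with $e\cdot h=Dh$ for $h\in\cH$ and $e\cdot e=\gamma e$. Scale $e$ so that $\alpha=1$.

If $r\neq0$, scale $y$ and $z$ so that $r=1$. Then $\beta=2$ and $d=c-2$. The basis $tx,t^2y,t^3z$ with $t^4=\tau$ gives $\text{(S-4)}_{(c:c-1)}$. These ratios cover ${\bf P}^1$ except for $(1:1)$.

If $r=0$, then $c=2$. Take the basis $sx,ty,stz$ with $s^2t=\tau$, and with $t^2d=\tau$ if $d\neq0$. This gives $\text{(S-5)}_\beta$ for $d=0$ and (S-6) for $d\neq0$.

{\it Step 5: existence and uniqueness.} Under the above restrictions, \eqref{H1}--\eqref{H3} define a graded $\cH$-module. Put $E=E_s+E_n$ as in Step 3, with $q=1$ if $\gamma=0$. This gives a model with a regular point, so the listed algebras are left-symmetric. A nonzero ideal meets $\cH$, hence contains $z$. It then contains $e=x\cdot z$ and $D\cH$. So the algebras are simple.

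The subspaces $\cH$, $\C z$ and $U=\{h\in\cH:h\cdot z=0\}=\C y+\C z$ are intrinsic. The dimension of $\cH\cdot A$ is $3$ for (S-4) and $2$ for (S-5) and (S-6). We have $U\cdot U=0$ for (S-5) but not for (S-6). The number $\beta$ is the ratio of the eigenvalues of ${\rm ad}\,e$ on $U/\C z$ and $\cH/U$.

Finally, in (S-4) the line $\C e=\{v:\cH\cdot v=0\}$ is intrinsic. For any $x'\in\cH\setminus U$ and $y'\in U\setminus\C z$, the products $x'\cdot y'$ and $y'\cdot x'$ are, modulo $\C e$, multiples of $z$ in the ratio $(a:b)$. So there are no further isomorphisms. This completes the proof of Theorem 4.3.\eop

\end{document}
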